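# Scaling law for the thermally rounded depinning of an elastic interface on a washboard potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low-temperature velocity–force characteristic of an elastic interface on a washboard potential across the depinning threshold, in dimensions $d=1,2,3$. One-parameter scaling, which fails in its usual form, holds once the temperature is replaced by $T\log(1/T)$ and the force is measured from a thermally shifted threshold. The scaling function is given exactly by a deterministic minimal-time problem, and it is the same for all potentials with a generic bottleneck. It vanishes below a finite scaled force, fixed by the energy of the critical droplet. At the shifted threshold the velocity is asymptotic to a constant times $[T\log(1/T)]^{2/(6-d)}$. All these statements are proved for the infinite lattice.

## I. INTRODUCTION

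An elastic interface driven through a pinning landscape starts to slide at a threshold force $f_c$, with a velocity $v\sim(f-f_c)^\beta$. Thermal noise smooths this singularity. The analogy with a magnet in a weak field suggests that $v/T^{\beta/\alpha}$ is a function of $(f-f_c)/T^{1/\alpha}$ alone, where $\alpha$ describes how the energy barriers vanish at $f_c$ [1,2]. This is correct for one particle in a tilted periodic potential [3].

The simplest extended system is the overdamped sine-Gordon model, for which $\beta=1/2$ and $\alpha=(6-d)/4$. Its activated motion was analyzed by Büttiker and Landauer [4]. Kolton and Jagla [5] found that the data below and above threshold cannot be collapsed with the same exponents. They argued that the motion is controlled by the earliest of many nucleation events, and proposed

$$v(f_c,T)=c_1T^{2/(6-d)}[-\log(c_2T)]^\delta. \tag{1}$$

They obtained $\delta=1/3$ in $d=1$ from a fit to simulated waiting times, and left open the constants and the value of $\delta$ for $d>1$. An interpolation formula in their Appendix B suggests $\delta=\beta/\alpha$ instead.

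The local dynamics near threshold is that of a cubic field theory, familiar from nucleation near a spinodal [6]. Rigorous results exist on its emergence near a bifurcation [7], and on large deviations of related renormalized equations [8]. They concern a bounded rescaled domain and do not determine a steady velocity.

Here we obtain the whole characteristic in the rounded region, including its amplitude, for $d\le3$. Equation (1) is recovered at one point of this curve, with $\delta=2/(6-d)$. In $d=3$ that point is displaced from the zero-temperature threshold by much more than the width of the rounded region.

## II. MODEL

A short-distance cutoff is needed for $d\ge2$, so we place the interface on $\mathbb Z^d$:

$$\partial_th=\nabla^2h+F(h)+f-1+\sqrt T\,\eta. \tag{2}$$

Here $\nabla^2$ is the nearest-neighbor Laplacian and $\langle\eta(r,t)\eta(r',t')\rangle=2\delta_{rr'}\delta(t-t')$. The model of Ref. [5] has $F=1-\cos h$. We allow any $2\pi$-periodic $F\in C^3$ that is positive except at multiples of $2\pi$ and has $F''(0)=1$. Then

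$$|F(h)-h^2/2|\le C|h|^3\ \text{ for all }h,\qquad F(h)\ge ch^2\ \text{ for }|h|\le4. \tag{3}$$

The letters $c,C$ denote positive constants independent of $T$, and $\simeq$ means that the ratio tends to one. At $T=0$ the threshold is $f=1$.

The dynamics commutes with $h\to h+2\pi$, and it preserves the order of configurations driven by the same noise. Hence the upper and lower limits of $\langle h(0,t)\rangle/t$ as $t\to\infty$ are the same for all bounded initial conditions. Every statement about $v$ below holds for both limits.

## III. SCALING NEAR THE DEPINNING THRESHOLD

### A. The cost of an early escape

Let $d\le3$. The passage through a bottleneck will be described by a deterministic equation on $\mathbb R^d$,

$$\partial_tu=\nabla^2u+\tfrac12u^2+a+g(x,t),\qquad u(\cdot,0^+)=-\infty. \tag{4}$$

The control $g$ stands for an atypical realization of the noise. It is Lipschitz, has compact support in $\mathbb R^d\times(0,\infty)$, and has action $I(g)=\frac14\iint g^2$.

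Let $U_a(t)$ solve $\dot U=U^2/2+a$ with $U(0^+)=-\infty$. It is increasing, and for $a>0$ it diverges at $t=2\pi/\sqrt{2a}$. Let $u^g$ be the solution of (4) that equals $U_a$ at early times, and let $t_*(g)\le\infty$ be its blow-up time. Define

$$\tau(a,s)=\inf\{t_*(g):I(g)\le s\},\qquad \Phi_d(a)=\frac{2\pi}{\tau(a,1)}. \tag{5}$$

Replacing $g$ by $|g|$ can only hasten the blow-up, so nonnegative controls suffice.

For $a<0$, put $m=\sqrt{2|a|}$. The critical droplet is the positive decaying solution $w_*$ of $\nabla^2w-mw+w^2/2=0$. Its energy is $\frac1{12}\int w_*^3=B_dm^{(6-d)/2}$. Set $a_d=\frac12B_d^{-4/(6-d)}$. In $d=1$, $w_*=3m\,\mathrm{sech}^2(\sqrt m\,x/2)$, so

$$B_1=\tfrac{24}5,\qquad a_1=\tfrac12\left(\tfrac5{24}\right)^{4/5}\approx0.143.$$

**Lemma 1.**

(a) If $t_0<\tau(a,s)$, then $\|u^g(t)-U_a(t)\|_{L^2}$ is bounded uniformly over $t\le t_0$ and $I(g)\le s$.

(b) For $s>0$, $\tau(a,s)\in(0,\infty]$ is continuous and nonincreasing in both variables. Moreover $\tau(\lambda^4a,\lambda^{6-d}s)=\lambda^{-2}\tau(a,s)$, and $\tau(1,s)\to\tau(1,0)=\sqrt2\pi$ as $s\to0$.

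(c) $\Phi_d(a)>0$ if and only if $a>-a_d$. Also $\Phi_d(0)\le\pi\sqrt{2a_d}$.

The proof is in Appendix A. By (b), $\Phi_d$ is continuous and nondecreasing, and $\Phi_d(a)\simeq\sqrt{2a}$ as $a\to\infty$.

### B. The scaling law

Define

$$\Theta=\frac{d}{6-d}\,T\log\frac1T,\qquad f_c(T)=\begin{cases}1,&d=1,\\ 1-\frac1{16\pi}T\log\frac1T,&d=2,\\ 1-\frac12G_dT,&d\ge3.\end{cases} \tag{6}$$

Here $G_d=(-\nabla^2)^{-1}(0,0)$ is the lattice Green function, with $G_3\approx0.2527$.

**Theorem.** Let $T\to0$.

(i) For $d=1,2,3$, uniformly for bounded $a$,

$$v\big(f_c(T)+a\,\Theta^{4/(6-d)},\,T\big)=\Theta^{2/(6-d)}\,[\Phi_d(a)+o(1)]. \tag{7}$$

(ii) For $d=1,2,3$, if $f\to1$ and $[f-f_c(T)]/\Theta^{4/(6-d)}\to+\infty$, then $v\simeq\sqrt{2[f-f_c(T)]}$. The same holds for $d\ge4$ if $f\to1$ and $f-f_c(T)\ge cT$.

In particular, the velocities at the two thresholds are asymptotic to the following.

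| $d$ | at $f=f_c(T)$ | at $f=1$ |
|---|---|---|
| 1 | $\Phi_1(0)\,(\frac15T\log\frac1T)^{2/5}$ | the same |
| 2 | $\Phi_2(0)\,(\frac12T\log\frac1T)^{1/2}$ | $\Phi_2(\frac1{8\pi})\,(\frac12T\log\frac1T)^{1/2}$ |
| 3 | $\Phi_3(0)\,(T\log\frac1T)^{2/3}$ | $\sqrt{G_3T}$ |

The informal picture refines that of Ref. [5]. On the length scale $\ell=\Theta^{-1/(6-d)}$, a fluctuation of action $I$ has probability about $\ell^{-dI}$. One period lasts a time of order $\ell^2$, during which a wall moving at finite speed sweeps about $\ell^d$ regions of size $\ell$. Fluctuations with $I<1$ are therefore available, and those with $I>1$ are too rare to matter. The shift of the threshold comes from the mean of $h^2/2$ over short-wavelength fluctuations.

## IV. THERMAL ROUNDING OF THE DEPINNING TRANSITION

We now prove the theorem for $d\le3$. Higher dimensions are treated in Appendix C. Consider a sequence $T\to0$, with integers $\ell\to\infty$, such that

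$$\ell^{6-d}\Theta\to s,\qquad \ell^4[f-f_c(T)]\to a, \tag{8}$$

where either $s=1$ or $(a,s)=(1,0)$. We show that

$$\ell^2v\to2\pi/\tau(a,s). \tag{9}$$

Part (i) follows with $\ell=\lfloor\Theta^{-1/(6-d)}\rfloor$, by passing to subsequences. Part (ii) follows with $\ell=\lfloor(f-f_c(T))^{-1/4}\rfloor$.

### A. Reduction to a single period

Fix $t_0>0$ and let $\sigma=t_0\ell^2$. Let $h$ be the solution that starts from $h\equiv-\pi$. To limit the influence of distant sites, introduce

$$\chi(r,t)=\exp\big[|r|_\infty+\lambda_0(t-\sigma)-2\sigma\big],\qquad\lambda_0=2d(e-1)+\max|F'|.$$

Since $\partial_t\chi\ge\nabla^2\chi+\max|F'|\,\chi$, adding a positive multiple of $\chi$ to a solution gives a supersolution of (2). Subtracting it gives a subsolution.

Fix an integer $K\ge\lambda_0+4$ and let $\mathcal Q=\{|r|_\infty\le K\sigma\}$. For $0\le t\le\sigma$ we have $\chi\le e^{-\sigma}$ on $\{|r|_\infty\le\sigma\}$, and $\chi\ge e^{2|r|_\infty/K}$ outside $\mathcal Q$.

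**Lemma 2.**

(a) Suppose that, with probability tending to one, $h-\chi\le1$ for all $r$ and all $t\le\sigma$. Then $\limsup\sigma v\le2\pi$.

(b) Suppose that, with probability tending to one, $h+\chi\ge-\pi-1$ for all $r$ and all $t\le\sigma$, and $h+\chi\ge\pi+1$ for $|r|_\infty\le\sigma$ at $t=\sigma$. Then $\liminf\sigma v\ge2\pi$.

*Proof.* (a) Let $p\to0$ be the failure probability. Consider any solution $\tilde h$ with $\tilde h\le-\pi+\chi$ at $t=0$, and compare it with $h$.

When the bound on $h$ first fails, replace $h$ by a flat solution one period higher. Test the new solution against the correspondingly shifted bound, with its own clock, and repeat. After $j$ replacements, $\tilde h$ exceeds the current solution by at most $(j+1)\chi$.

By the strong Markov property, the number $N$ of replacements before time $\sigma$ obeys $P(N\ge n)\le p^n$. On $|r|_\infty\le\sigma$,

$$\tilde h(r,\sigma)\le2\pi N+1+(N+2)e^{-\sigma}\le-\pi+2\pi(1+2N).$$

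Now tile $\mathbb Z^d$ by blocks of side $\lfloor\sigma\rfloor$, indexed by $j\in\mathbb Z^d$. Let $H_n(j)$ be the least integer such that $h(\cdot,n\sigma)\le-\pi+2\pi H_n(j)$ on block $j$. Put

$$H^*=\sup_j\big[H_n(j)-(|j|_\infty-K-2)_+\big].$$

Then $h(\cdot,n\sigma)\le-\pi+2\pi H^*+\chi(\cdot,0)$. Hence $H_{n+1}(0)\le H^*+1+2N$, with $N$ independent of the past. Bound the supremum of exponentials by their sum and use translation invariance. For $\lambda\ge1$ this gives

$$\langle e^{\lambda H_{n+1}}\rangle\le C\langle e^{\lambda H_n}\rangle\langle e^{\lambda(1+2N)}\rangle,$$

with $C$ independent of $\lambda$. Jensen's inequality yields $\limsup\sigma v/2\pi\le1+\lambda^{-1}\log C$. Let $\lambda\to\infty$.

(b) Repeat the argument with lower bounds, restarting one period lower each time. The integer increment is always at least $-1-2N$, and it is at least $+1$ with probability tending to one. Use $e^{-\lambda H_n}$ in place of $e^{\lambda H_n}$. ∎

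### B. Fluctuations at the bottleneck

Rescale $x=r/\ell$, $t\to t/\ell^2$ and $u=\ell^2h$. Integrals now mean $\ell^{-d}\sum_x$, and derivatives in $x$ are finite differences. The rescaled noise $\xi$ is white with strength $2\theta$, where by (8)

$$\theta=T\ell^{6-d},\qquad d\,\theta\log\ell\to s. \tag{10}$$

Let $G\ge0$ be the kernel of $(1-\nabla^2)^{-1}$. We write $\|p\|$ for the $L^2$ norm, $\|p\|_{\rm ul}$ for the largest $L^2$ norm on a unit cube, and $\|p\|_{-1}^2=\int p\,(G*p)$. On the lattice, $|p|\le\ell^{d/2}\|p\|_{\rm ul}$.

Standard Green function estimates give $\int G^2\le C$ and $\int G^3\le C\log\ell$. They also give

$$G(0)=O(1),\qquad \tfrac1{2\pi}\log\ell+O(1),\qquad G_3\ell+O(1)$$

for $d=1,2,3$ respectively. With (6) and (8), it follows that

$$\ell^4(f-1)+\tfrac12\theta G(0)\to a. \tag{11}$$

Following Da Prato and Debussche [9], we subtract the stationary Gaussian field $Z$ that solves $\partial_tZ=(\nabla^2-1)Z+\xi$. Its equal-time covariance is $\theta G$. Put

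$$W=Z^2-\langle Z^2\rangle,\quad X=G*Z,\quad J=|X|+|\nabla X|,$$
$$\Lambda=\{|x|_\infty\le10\log\ell\},\qquad\omega=e^{-|x|}1_\Lambda.$$

We also use a *local* version of $Z$, driven only by the noise in $2\Lambda$. Its covariance lies between $0$ and $\theta G$. On $\Lambda$ its variance differs from $\theta G(0)$ by at most $C\theta\int_0^\infty e^{-2t}t^{1-d/2}dt=o(1)$, by the heat kernel bound $Ct^{-d/2}$ and Chebyshev's inequality.

For either version and any deterministic function $\gamma$, Wick's theorem gives

$$\langle\|\gamma Z\|_{-1}^2\rangle\le C\theta\|\gamma\|^2,\qquad\langle\|\omega W\|_{-1}^2\rangle\le C\theta^2\log\ell,\qquad\langle J^8\rangle\le C\theta^4. \tag{12}$$

Call a noise realization *quiet* if $|Z|\le\ell^{3/5}$ on $2\Lambda\times[0,t_0]$ and

$$\int_0^{t_0}\Big(\|J\|_{L^8(2\Lambda)}^8+\|\omega Z\|_{-1}^2+\|\omega W\|_{-1}^2\Big)dt\le(\log\ell)^{-1/2}.$$

The noise is quiet with probability tending to one. Indeed, the integral has mean $O(1/\log\ell)$ by (10) and (12). The bound on $Z$ follows from $\langle Z^2\rangle\le C\ell$ and Gaussian tail estimates.

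Suppose that $\xi=\xi'+g$ on $2\Lambda$ with $\xi'$ quiet, and build $Z$ and $W$ from $\xi'$. By (3) and (11), $w=u-Z$ satisfies on $\Lambda$

$$\partial_tw=\nabla^2w+\tfrac12w^2+a+g+Z(w+1)+\tfrac12W+\mathcal E,\qquad|\mathcal E|\le C_1\ell^{-2}|w|^3+o(1). \tag{13}$$

If $u$ is built from $h-\chi$ or $h+\chi$, this holds with $\le$ or $\ge$ respectively. We compare $w$ with smooth profiles through the following estimate, proved in Appendix B.

**Lemma 3.** Let $Z$ come from a quiet noise. On a time interval $[t_1,t_2]\subset[0,t_0]$, suppose that $D\le\ell^3$ on $2\Lambda$. Suppose also that, at the points of $\Lambda$ where $D>0$,

$$\partial_tD\le\nabla^2D+(Y+Z)D+R,\qquad\|Y_+\|_{\rm ul}\le M.$$

Then

$$\sup_t\|\omega D_+(t)\|^2\le C_M\Big[\|\omega D_+(t_1)\|^2+\int\|\omega R\|_{-1}^2dt+o(1)\Big].$$

Multiplication by a bounded function with bounded gradient is bounded in $\|\cdot\|_{-1}$. Thus, for a quiet noise, $R=\gamma Z+\gamma'W$ contributes $o(1)$ whenever $\gamma$ and $\gamma'$ are such functions.

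Finally we need some crude global bounds. With probability tending to one, the field $Z$ of the full noise obeys $|Z|\le\ell^{3/5}(1+|x|/\ell)$ for all $x$ and $t\le t_0$. We work on this event from now on.

In the original units put $z=\ell^{-2}Z$, so that $|z|\le\zeta=C\ell^{-7/5}$ on $2\mathcal Q$. The equation for $h-z$ has the source $F(h)+f-1+\ell^{-2}z$, which gives $|h|\le C(\ell^2+|r|)$. Hence

$$h-\chi\le-\pi\quad\text{and}\quad h+\chi\ge2\pi\qquad\text{outside }\mathcal Q. \tag{14}$$

On $\mathcal Q$, the function $k=h+\chi-z$ satisfies

$$\partial_tk\ge\nabla^2k+F(k+z)-C\ell^{-3}. \tag{15}$$

Since $\zeta^2\gg\ell^{-3}$, (3) provides a flat subsolution of (15). It starts at $-\pi-\zeta$, rises as $\dot k=ck^2$, and stops at $-2\zeta$. Therefore

$$h+\chi\ge-\pi-2\zeta\ \text{ for all }t\le\sigma,\qquad h+\chi\ge-3\zeta\ \text{ for }\ell^{3/2}\le t\le\sigma. \tag{16}$$

### C. Upper bound on the velocity

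Let $t_0<\tau(a,s)$. By Lemma 1 we can choose $s'>s$ and $\epsilon>0$ with $t_0+\epsilon<\tau(a,s')$. In this subsection $u=\ell^2(h-\chi)$, and $Z$ is the field of the full noise.

We use the Gaussian isoperimetric inequality [10]. If a set $\mathcal A$ of noise realizations has probability at least $1/2$, it gives

$$P\{\xi'+g:\ \xi'\in\mathcal A,\ I(g)\le s'\}\ge1-e^{-s'/\theta}.$$

Here $g$ is any square-integrable function of lattice position and time. The region $\mathcal Q$ meets $O(\ell^d)$ unit cubes, and $\ell^de^{-s'/\theta}\to0$ by (10). So, with probability tending to one, *each* of these cubes has a decomposition $\xi=\xi'+g$ with $I(g)\le s'$ and $\xi'$ quiet around that cube.

Fix one cube and center the coordinates on it. Write $Z=Z'+Z^g$ accordingly. Duhamel's formula gives $\|Z^g(t)\|\le\sqrt{2s'}$.

Next we smooth the control. Keep only the wave vectors $|k|\le\kappa$ of $g$, and regard the result as a function on $\mathbb R^d$. Approximate it in $L^2_tH^5_x$ by some $g_1\in C_c^\infty(\mathbb R^d\times(0,t_0))$. We obtain

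$$I(g_1)\le s',\qquad\int_0^{t_0}\|g-g_1\|_{-1}^2dt\le C\kappa^{-2},\qquad\int_0^{t_0}\|g_1\|_{C^3}\,dt\le C_\kappa.$$

Let $\phi$ solve the continuum equation (4) with control $g_1$ and initial value $U_a(\epsilon)$. It is a time shift of one of the solutions in Lemma 1(a). That lemma and the regularity estimate in Appendix A give $\|\phi\|_{C^3}\le C_\kappa$. They also give $\|\phi\|_{\rm ul}\le M_1$ for large $\ell$, with $M_1$ independent of $\kappa$. Both bounds are uniform in $g$. In particular, $\phi$ solves the lattice version of (4) up to $o(1)$.

Define

$$\mathcal N(t)=\|1_{\mathcal Q}(u-Z)_+\|_{\rm ul},\qquad\mathcal N_0=M_1+\sqrt{2s'}+1.$$

Initially $\mathcal N=0$. Suppose that it first reaches $\mathcal N_0$ at some time before $t_0$.

Until that time, $D=u-Z'-\phi$ satisfies $\|D_+\|_{\rm ul}\le2\mathcal N_0$ on $2\Lambda$, because $D<0$ outside $\mathcal Q$ by (14). Hence $D\le C\ell^{3/2}$. Where $D>0$, the error in (13) is then at most $D^2/2+o(1)$. Lemma 3 applies with

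$$Y=\phi+D,\qquad R=Z'(\phi+1)+\tfrac12W'+g-g_1+o(1).$$

Since $D(0)\le0$, it gives $\|\omega D_+\|^2\le C[\kappa^{-2}+o(1)]$, with $C$ independent of $\kappa$.

Take first $\kappa$ and then $\ell$ large. The norm of $D_+$ on the central cube is then at most $1/2$. This holds for every cube, so $\mathcal N\le\mathcal N_0-1/2$, a contradiction.

Thus $u\le C\ell^{3/2}$ on $\mathcal Q$ up to time $t_0$, which means $h-\chi\le C\ell^{-1/2}$. Together with (14), Lemma 2(a) gives $\limsup\ell^2v\le2\pi/t_0$.

### D. Lower bound on the velocity

We may assume $\tau(a,s)<\infty$. Let $t_0>\tau(a,s)$. If $s=1$, Lemma 1(b) provides $g\ge0$ with $I(g)<1$ and $t_*=t_*(g)<t_0$. If $s=0$, take $g=0$. Set

$$\bar g(x,t)=\max_{|y|\le\rho}g(x+y,t),$$

with $\rho\in(0,1)$ so small that $I(\bar g)<1$.

In this subsection $u=\ell^2(h+\chi)$, and $Z$ is the local field. We start the rescaled clock after the transient in (16), which lasts a rescaled time $\ell^{-1/2}$. Suppose that $\xi=\xi'+\bar g$ on $2\Lambda$, with $\xi'$ quiet. Then $w=u-Z\ge-C\ell^{3/5}$ on $2\Lambda$. We show that such a fluctuation launches a growing droplet.

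#### 1. Crossing the bottleneck

Let $M$ be large. Choose $t_2\in(t_*/2,t_*)$ such that $\sup_xu^g(x,t_2)>M$. After translating $g$, we have $u^g(0,t_2)>M$.

For $|y|\le\rho$, the function $\phi=u^g(\cdot+y,\cdot)$ solves (4) with a control not exceeding $\bar g$. Where $w<\phi$, the error in (13) is $o(1)$ and $(\phi^2-w^2)/2\le\phi(\phi-w)$. Lemma 3 therefore applies to $D=t^2(\phi-w)$, with

$$Y=\phi+2/t,\qquad R=-t^2\big[Z(\phi+1)+\tfrac12W\big]+o(1).$$

Here $Y$ is bounded above, since $U_a=-2/t+O(t)$. Also $D\le0$ at small times. Hence $\|\omega(\phi-w)_+\|\to0$ at time $t_2$.

Finitely many of the translates $\phi$ have a maximum exceeding $M$ on the whole ball $|x|\le\rho$. All of them exceed $-K_0$ everywhere, where $K_0=|U_a(t_*/2)|$ does not depend on $M$. Thus

$$\big\|\omega\,\big(M1_{|x|\le\rho}-K_0-w(t_2)\big)_+\big\|\to0. \tag{17}$$

#### 2. Reaching a height of order one

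We use a self-similar subsolution of the type introduced in Ref. [11]. Fix $b\in(0,1)$ with $C_1b\le1/4$. Let $A=320$, and let $L\ge5$ be a constant chosen in step 3. With $\Delta=t_2+\Delta_0-t$, define

$$\phi=\frac A\Delta(1-\mu)_+-K_0-(|a|+1)(t-t_2),\qquad\mu=\frac{|x|^2}{L^2\Delta}.$$

We follow $\phi$ until $A/\Delta=b\ell^2$. Take $\Delta_0$ small, with $L^2\Delta_0\le\rho^2$ and $\Delta_0<(t_0-t_*)/2$, and use $M=A/\Delta_0$ in (17).

The lattice Laplacian is exact on quadratic functions, and $2d/L^2\le1/4$. Therefore

$$\partial_t\phi-\nabla^2\phi+|a|+1\le\frac A{\Delta^2}\Big(\frac54-2\mu\Big)_+\le\frac{\phi_+^2}{16}.$$

The last inequality holds because $\phi\ge A/(4\Delta)$ where $\mu<5/8$, if $\Delta_0$ is small.

Let $D=\phi-w$. Where $D>0$ we have $|w|\le b\ell^2$, so

$$\tfrac12w^2-C_1\ell^{-2}|w|^3\ge\tfrac14w^2\ge\tfrac18\phi_+^2-\tfrac14D^21_{\phi>0}.$$

The inequality of Lemma 3 then holds with

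$$Y=\tfrac14D1_{\phi>0},\qquad R=-Z(\phi+1)-\tfrac12W-\tfrac1{16}\phi_+^2.$$

We may replace $R$ by any larger function, and we do so as follows.

- In $d=3$, drop the last term. We have $\int\|\omega\phi\|^2dt\le C\int\Delta^{-1/2}d\Delta\le C$, so (12) applies.
- In $d\le2$, let $S=\{\phi>(\log\ell)^{1/4}\}$. On $S$ use $-Z\phi-\phi^2/16\le4Z^2$. This term is negligible, since $\langle Z^4\rangle\le C$ and the space-time measure of $S$ tends to zero. Off $S$, drop the last term of $R$. By (12), $Z\phi$ contributes $O(\theta\sqrt{\log\ell})$ there.

In both cases the new $R$ depends only on $\xi'$, and $\int\|\omega R\|_{-1}^2dt$ has mean $o(1)$. So there is a set $\mathcal A$ of quiet noises on $2\Lambda$, of probability tending to one, on which this integral is uniformly $o(1)$.

As long as $\|\omega D_+\|\le1$, we have $\|Y_+\|_{\rm ul}\le1$. Lemma 3 and (17) then give $\|\omega D_+\|=o(1)$, so the condition persists. At the final time, $D\le C\ell^{3/2}$ for $|x|\le1$. In the original units this means

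$$h+\chi\ge b/2\qquad\text{for }|r|\le L. \tag{18}$$

#### 3. Growth of the droplet

In the original units, consider

$$\varphi=\gamma(t)\big(e^{-|\nu|^2}-e^{-4}\big),\qquad\nu=\frac{r-y(t)}{r_0},\qquad\frac b4\le\gamma\le5.$$

For $\sqrt2\le|\nu|\le3$,

$$\nabla^2\varphi=\gamma r_0^{-2}\big[(4|\nu|^2-2d)e^{-|\nu|^2}+O(r_0^{-2})\big].$$

For $|\nu|\le\sqrt2$, $\varphi$ lies in a fixed compact subset of $(0,2\pi)$, and $\nabla^2\varphi=O(r_0^{-2})$. Hence we can fix $r_0$ so large that $\nabla^2\varphi+F(\varphi)\ge c$ for $|\nu|\le3$. For $|\nu|\ge3$ we have $\varphi\le-c$, which lies below $k=h+\chi-z$ by (16).

Take $L=3r_0$. By (18), $\varphi<k$ initially, with $\gamma=b/4$ and $y=0$. By (15), the two functions cannot touch as long as $|\dot\gamma|$ and $|\dot y|$ stay below a small constant.

A time of order $\ell^2$ remains before $\sigma$. We can therefore raise $\gamma$ to $5$ and move $y$ to any site within a distance $c\ell^2$. Since $5(1-e^{-4})>\pi+1$, every such site has $h+\chi\ge\pi+1$ at time $\sigma$.

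#### 4. Counting the droplets

Since $P(\mathcal A)\ge1/2$, the Cameron–Martin formula and Chebyshev's inequality give

$$P(\mathcal A+\bar g)\ge\tfrac14\exp\big(-I/\theta-2\sqrt{2I/\theta}\big),$$

where $I\to I(\bar g)$ is the lattice action. In both cases $s=0$ and $s=1$, this is at least $\ell^{-d+c}$ for some $c>0$.

Cover $\{|r|_\infty\le\sigma\}$ by a bounded number of cubes whose diameter is the distance $c\ell^2$ of step 3. Each contains at least $c(\ell/\log\ell)^d$ disjoint translates of $2\Lambda$, and the corresponding events are independent. So, with probability tending to one, every cube contains a droplet.

Together with (16), this verifies the hypothesis of Lemma 2(b). Hence $\liminf\ell^2v\ge2\pi/t_0$. Letting $t_0\to\tau(a,s)$ in the two bounds proves (9). ∎

## V. CONCLUSIONS

Thermal rounding on a washboard potential obeys one-parameter scaling in the variables $\Theta$ and $f-f_c(T)$. The scaling function is given by Eq. (5). For the potentials considered here, neither this function nor the amplitudes depend on the kink speed or on the shape of $F$ away from the bottleneck.

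Equation (1) holds at the shifted threshold, with $\delta=2/(6-d)$. This is the value suggested by the interpolation in Ref. [5]. In $d=1$ it equals $2/5$ rather than the fitted $1/3$, because the least action for escape within a time $\Delta$ scales as $\Delta^{-5/2}$ rather than $\Delta^{-3}$. At the unshifted threshold, Eq. (1) fails for $d\ge3$, where $v\simeq\sqrt{G_dT}$.

The scaled curve starts at $a=-a_d$, where the droplet energy $E$ equals $\Theta$. This offers a consistency check with nucleation and growth theory [4,12], although we do not use it in the proof. In $d=1$ that theory gives $v\sim T^{3/10}e^{-E/2T}$ in this region, up to logarithms. At $E=\Theta$ the exponential equals $T^{1/10}$, which is exactly the gap between the exponents $3/10$ and $2/5$ found in Ref. [5].

Several questions remain open. We have no closed form for $\Phi_d$ and no rate of convergence, and convergence is presumably only logarithmic. For $a\le-a_d$ the theorem says only that $v=o(\Theta^{2/(6-d)})$. We have not determined the scaling function in $d=4,5$, where further renormalization is expected.

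## APPENDIX A: PROPERTIES OF THE MINIMAL ESCAPE TIME

Put $w=u^g-U_a$ and $y=\|w\|^2$. Then $w$ vanishes at early times and solves $\partial_tw=\nabla^2w+U_aw+w^2/2+g$.

*Regularity.* Duhamel's formula gives

$$\|w(t)\|_\infty\le C\int_0^t\big[(t-t')^{-d/4}\|w\|\,\|w\|_\infty+\|g\|_\infty\big]dt'.$$

Since $d<4$, a bound on $y$ implies a bound on $\|w\|_\infty$, by the singular Gronwall inequality. Differentiating the equation then bounds $\|w\|_{C^3}$ in terms of $\sup y$ and $\int\|g\|_{C^3}dt$.

*Proof of (a).* We use Levine's concavity method [13]. Let $E=\int(\frac12|\nabla w|^2-\frac12U_aw^2-\frac16w^3)$. Since $\dot U_a>0$,

$$\dot E\le-\|\partial_tw\|^2+\int g\,\partial_tw,\qquad\tfrac12\dot y=-3E+\tfrac12\big(\|\nabla w\|^2-U_ay\big)+\int gw. \tag{A1}$$

The first relation gives $E\le6s-\frac56\int_0^t\|\partial_tw\|^2$. Fix $t_1\in(t_0,\tau)$. Up to $t_1$, the second relation then gives

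$$\dot y\ge5\int_0^t\|\partial_tw\|^2-36s-Cy-\|g\|^2.$$

Let $\mathcal Y=1+\int_0^ty$ and $q=y/(4\mathcal Y)$. The Cauchy–Schwarz inequality gives $y^2\le4\mathcal Y\int_0^t\|\partial_tw\|^2$. Hence

$$\dot q\ge q^2-Cq-9s-\tfrac14\|g\|^2.$$

The function $\tilde q=q+\frac14\int_0^t\|g\|^2$ therefore obeys $\dot{\tilde q}\ge\tilde q^2/2-C$. It stays finite until $t_1$, so it is bounded on $[0,t_0]$, uniformly in $g$. This bounds $\dot{\mathcal Y}/\mathcal Y$, and hence $\mathcal Y$ and $y$.

*Proof of (b).* Monotonicity follows from the comparison principle. The scaling relation follows from $u\to\lambda^2u(\lambda x,\lambda^2t)$.

The inequality $\int|w|^3\le C\|w\|_{H^1}^{3/2}\|w\|^{3/2}$ gives $\dot y\le C(y+y^3)+\|g\|^2$, on any interval where $U_a$ is bounded above. This shows that $\tau>0$ and that $\tau(1,s)\to\tau(1,0)$.

For continuity, note that $\vartheta=\arctan U_a$ solves the regular equation $\dot\vartheta=\frac12\sin^2\vartheta+a\cos^2\vartheta$ and is strictly increasing. Fix $\epsilon$ and $t_0$. If $a'$ is close to $a$, it follows that $U_{a'}(t+\epsilon)\ge U_a(t)$ for $t\le t_0$, until the left side diverges.

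Delaying a nonnegative control by $\epsilon$ and comparing the equations for $w$ gives

$$\min\{\tau(a',s),t_0\}\le\min\{\tau(a,s),t_0\}+\epsilon.$$

The same holds with $a$ and $a'$ exchanged. So $\tau$ is continuous in $a$, and scaling gives joint continuity.

*Proof of (c).* We use the potential-well method [14]. Let $Q_m=\|\nabla w\|^2+m\|w\|^2$, $E_m=\frac12Q_m-\frac16\int w^3$ and $B=B_dm^{(6-d)/2}$. The droplet $w_*$ is the optimizer of the sharp inequality [15]

$$\tfrac12\int|w|^3\le Q_m\sqrt{Q_m/(6B)}. \tag{A2}$$

It has $E_m=B$ and $Q_m=6B$. By (A2), a path with $E_m<B$ cannot cross the level $Q_m=6B$.

If $I(g)\le1$, then $E\le1$ by (A1). Take any $m>\sqrt{2a_d}$, so that $B>1$. While $U_a\le-m$ we have $E_m\le E<B$, so $Q_m$ stays below $6B$ and there is no blow-up. Hence

$$\tau(a,1)\ge\sup\{t:U_a(t)<-\sqrt{2a_d}\}.$$

This is infinite for $a\le-a_d$. It equals $2/\sqrt{2a_d}$ for $a=0$, where $U_0=-2/t$.

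Conversely, let $-a_d<a<0$ and $m=\sqrt{2|a|}$, so that $B<1$. The gradient flow of $E_m$ started from $(1-\epsilon)w_*$ keeps $Q_m\le6E_m\le6B'$ for some $B'<B$. By (A2) it decays exponentially in $L^2$, and by parabolic smoothing also in $H^2$.

Construct a path in three pieces:

1. Interpolate linearly, in unit time, from $0$ to a late point of this flow.
2. Follow the flow backward to $(1-\epsilon)w_*$. This needs the control $2\partial_tw$, whose action is at most $B$.
3. Interpolate linearly, in unit time, to $(1+\epsilon)w_*$.

The first and third pieces have arbitrarily small action. Since $U_a(t)\to-m$, the correction $-(U_a+m)w$ to the control is also negligible if the path starts late. We thus reach a state with $E<B$ and $Q_m>6B$, with total action below $1$. These conditions are open in $H^1$, so they survive an $L^2$ approximation of the control by an admissible one.

Now switch off the control. Since $E_m\le E<B$, the inequality $Q_m>6B$ persists. Counting time from this moment, (A1) gives $\dot y\ge c+6\int_0^t\|\partial_tw\|^2$. If the solution were global, then $y\to\infty$, and eventually $\dot y\ge\frac54y^2/\mathcal Y$. This means $\dot q\ge q^2$ with $q>0$, which is impossible for all times. Hence $\tau(a,1)<\infty$. The case $a\ge0$ follows by monotonicity. ∎

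## APPENDIX B: PROOF OF THE COMPARISON ESTIMATE

Let $p=\omega D_+$. Where $D>0$ we have $\nabla^2D\le\nabla^2D_+$, so

$$\tfrac12\frac d{dt}\|p\|^2\le\int\omega^2D_+\nabla^2D_++\int(Y_++Z)p^2+\int\omega Rp.$$

On each lattice edge, with $D$ standing for $D_+$,

$$(\omega_x^2D_x-\omega_y^2D_y)(D_x-D_y)=(p_x-p_y)^2-(\omega_x-\omega_y)^2D_xD_y.$$

Inside $\Lambda$, $\ell^2(\omega_x-\omega_y)^2\le C\omega_x\omega_y$. On edges that leave $\Lambda$, $\omega\le C\ell^{-10}$ and $D\le\ell^3$. The first integral is therefore at most $-\|\nabla p\|^2+C\|p\|^2+o(1)$.

For $d\le3$, the Sobolev inequality $\|p\|_{L^6}\le C\|p\|_{H^1}$ holds on unit cubes, uniformly in $\ell$. Interpolating on each cube and summing gives

$$\int Y_+p^2\le CM\|p\|_{H^1}^{3/2}\|p\|^{1/2}.$$

Since $Z=X-\nabla^2X$, summation by parts gives

$$\int Zp^2\le C\|J\|_{L^8(2\Lambda)}\|p\|_{H^1}\|p\|_{L^{8/3}}\le C\|J\|_{L^8(2\Lambda)}\|p\|_{H^1}^{3/2}\|p\|^{1/2}.$$

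Finally, $\int\omega Rp\le\|\omega R\|_{-1}\|p\|_{H^1}$. Young's inequality now yields

$$\frac d{dt}\|p\|^2\le C\big(1+M^4+\|J\|_{L^8(2\Lambda)}^4\big)\|p\|^2+C\|\omega R\|_{-1}^2+o(1).$$

For a quiet noise the coefficient has a bounded time integral. Gronwall's inequality completes the proof. ∎

## APPENDIX C: DIMENSIONS FOUR AND HIGHER

Take $\ell=\lfloor(f-f_c(T))^{-1/4}\rfloor$, so that $T\ell^4\le C$ and $\theta\le C\ell^{2-d}$. Then $\langle Z^2\rangle=T\ell^4G_d+o(1)$, and (11) holds with $a=1$. Lemma 2 and Eqs. (14)–(16) are unchanged.

Let $X_1$ and $X_2$ be the stationary solutions of

$$(\partial_t-\nabla^2+1)X_1=Z,\qquad(\partial_t-\nabla^2+1)X_2=W/2.$$

The covariance of $Z$ at any two times lies between $0$ and $\theta G$. Hence $\langle X_1^2\rangle\le\theta\|G\|^2$ and $\langle X_2^2\rangle\le\theta^2\|G\|^4$, where $\theta\|G\|^2\le C\ell^{-2}\log\ell$.

Apply the tail bounds for linear and quadratic Gaussian functionals [16] on a space-time grid of polynomial size. With probability tending to one, $|Z|\le\log\ell$ and $|X_1|,|X_2|\le\ell^{-1/2}$ on $2\mathcal Q\times[0,t_0]$. So (13) holds throughout $\mathcal Q$, with $g=0$.

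For a function $\phi(t)$, insert $w=\phi+(\phi+1)X_1+X_2$ into (13). The terms $Z(\phi+1)$ and $W/2$ cancel, and the left side minus the right side equals

$$\dot\phi-\tfrac12\phi^2-1+o(1+\phi^2+|\dot\phi|)+O(\ell^{-2}|\phi|^3).$$

Thus $\dot\phi=(1\pm\epsilon)(\phi^2/2+1)$ gives a supersolution or a subsolution while $|\phi|\le b\ell^2$, for $b=b(\epsilon)$ small. Start both from $-b\ell^2$, the subsolution after the transient in (16). Equation (14) supplies the boundary comparison.

The supersolution verifies the hypothesis of Lemma 2(a) for $t_0<\sqrt2\pi/(1+\epsilon)$. The subsolution gives $h+\chi\ge b/2$ on $\mathcal Q$ by the rescaled time $\sqrt2\pi/(1-\epsilon)+o(1)$. A flat subsolution of (15) then raises this above $\pi+1$ in a bounded unscaled time, so Lemma 2(b) applies for every larger $t_0$. Letting $\epsilon\to0$ gives $\ell^2v\to\sqrt2$. ∎
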